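# Independent Anisotropies of the Variances of a Trapped Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The position, momentum, and angular-momentum variances of the ground state of trapped bosons are studied rigorously at the infinite-particle limit, for a fixed repulsive interaction of positive type. It is proved that their many-body and mean-field anisotropies can be prescribed independently, in orientation and in sufficiently small magnitude, by a weak deformation of an isotropic harmonic trap. In three dimensions, all $6^6$ joint orderings of the variances therefore occur in convex single wells without rotation. For the position variance the attainable values are determined completely: matrices $\mathsf A$ and $\mathsf C$ are the mean-field and many-body variance tensors of some trap if and only if $0<\mathsf C<\mathsf A$.

## 1. Introduction

We study $N$ bosons in the ground state of a trap in $d=2$ or $3$ dimensions. Let $N\to\infty$ at fixed interaction parameter. Then the energy and density per particle approach their mean-field values, and the condensate fraction tends to one [1–3]. Variances behave differently. For $\hat O=\sum_j\hat o_j$, the limit of $\frac1N\Delta^2_{\hat O}$ generally differs from the variance of $\hat o$ in the mean-field orbital [4]. The two levels of theory may even disagree about the direction in which the variance is largest. How far can this disagreement go?

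Opposite anisotropies were found at finite $N$ and out of equilibrium in [5]. For the ground state at the infinite-particle limit, Alon [6] found numerically that the position anisotropy is reversed in a two-dimensional double well with a high barrier. He asked for analogous effects for the momentum and, in three dimensions, the angular momentum. In [7] he classified three-dimensional anisotropies by permutations of the axes. There, the position and momentum classes were produced by a quench, and the angular momentum was examined in the harmonic-interaction model. It was also suggested that ground states would require going beyond the simple single-well geometry. Dutta, Lode, and Alon [8] then found numerically a simultaneous reversal for position and momentum in two dimensions, in a rotating condensate which breaks up into two clouds.

On the mathematical side, Bogoliubov theory has been justified for the trapped ground state [3, 9, 10]. It gives the limiting fluctuations of bounded observables [11, 12], and reduced number fluctuations in a double well are proved in [13]. These works do not determine which anisotropies can occur.

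The main finding of the present work is that all of them occur, in all combinations, for every fixed interaction in a class containing all repulsive Gaussians. No barrier, rotation, or quench is needed. In addition, we extend the position reversal of [6] to an exact description of all attainable position variances.

## 2. System and results

The Hamiltonian is
$$
\hat H_N=\sum_{j=1}^N\Big[-\tfrac12\Delta_j+V(\mathbf r_j)\Big]+\frac1{N-1}\sum_{j<k}w(\mathbf r_j-\mathbf r_k).
$$
Throughout, $w\not\equiv0$ is a fixed real radial Schwartz function with nonnegative Fourier transform. Its strength is arbitrary. A *trap* is a potential $V=\frac12\mathbf r\cdot\Omega\mathbf r+U$, where $\Omega$ is a positive-definite matrix and $U$ is real, even, smooth, and bounded with all its derivatives. The trap and interaction of [6] are of this form.

Let $\Psi_N$ be the ground state. Let $\phi>0$ be the unique normalized minimizer of the mean-field energy, and put $\rho=\phi^2$. The orbital is an even Schwartz function with Gaussian decay, and it solves
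$$
D\phi=0,\qquad D=-\tfrac12\Delta+V+w*\rho-\mu .
$$
The mean position, momentum, and angular momentum vanish, because $\Psi_N$ and $\phi$ are real and even. For each of these vector observables, define the variance tensors
$$
\mathsf O^{\rm MF}_{ik}=\operatorname{Re}\langle\hat o_i\phi,\hat o_k\phi\rangle,\qquad
\mathsf O^{\rm MB}_{ik}=\lim_{N\to\infty}\frac1N\operatorname{Re}\langle\hat O_i\Psi_N,\hat O_k\Psi_N\rangle .
$$
We denote them by $\mathsf X$, $\mathsf P$, and, for $d=3$, $\mathsf L$. Their diagonal entries are the variances per particle along the axes. The *anisotropy* of a tensor is its traceless part.

**Theorem 1.** *Fix $w$ and $\omega>0$. There are a finite-dimensional space $\mathcal U$ of real even functions in $C_c^\infty(\mathbb R^d)$ and constants $\delta,C>0$ with the following property. Let $\mathsf T=(\mathsf T_1,\ldots,\mathsf T_{2d})$ be any real symmetric traceless $d\times d$ matrices with $|\mathsf T|\le\delta$. Then there is $U\in\mathcal U$, with $\|U\|_{C^2}\le C|\mathsf T|^{1/2}$, such that in the trap $\frac12\omega^2r^2+U$ the anisotropies of*
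$$
\mathsf X^{\rm MF},\ \mathsf X^{\rm MB},\ \mathsf P^{\rm MF},\ \mathsf P^{\rm MB},\quad\text{and, for }d=3,\quad\mathsf L^{\rm MF},\ \mathsf L^{\rm MB}
$$
*are exactly $\mathsf T_1,\ldots,\mathsf T_{2d}$.*

For small $\mathsf T$ the trap is uniformly convex. Diagonal $\mathsf T_i$ give all $2^4$ joint strict orderings of the variances in two dimensions and all $6^6$ in three. Each ordering then also holds for all sufficiently large $N$. In particular, every anisotropy class of [7] occurs in a ground state, independently for the three observables. Non-diagonal $\mathsf T_i$ give arbitrary and unrelated principal axes.

The deformation cannot be dropped. In a harmonic trap with $\omega_x<\omega_y$, separation of the centre of mass gives $\mathsf X^{\rm MB}_{xx}=\frac1{2\omega_x}>\mathsf X^{\rm MB}_{yy}$. Exchanging $x$ and $y$ in $\phi$ cannot lower the mean-field energy, so $\mathsf X^{\rm MF}_{xx}\ge\mathsf X^{\rm MF}_{yy}$ as well. The exponent $\frac12$ is also optimal, as shown after (8).

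The second result concerns anisotropies of any size. Inequalities between matrices are meant as quadratic forms.

**Theorem 2.** *Fix $w$. Real symmetric matrices $\mathsf A,\mathsf C$ satisfy $\mathsf X^{\rm MF}=\mathsf A$ and $\mathsf X^{\rm MB}=\mathsf C$ for some trap if and only if $0<\mathsf C<\mathsf A$.*

For example, take $\mathsf A=\operatorname{diag}(m,1)$ and $\mathsf C=\operatorname{diag}(\frac1{2m},\frac12)$ with any $m>1$. The ratio of the $x$ and $y$ variances is then $m$ at the mean-field level and $1/m$ at the many-body level. This is attainable however weak the interaction is.

### 2.1. The variances at the infinite-particle limit

Let $Q$ project onto $\mathcal H=\{\phi\}^\perp$. On $\mathcal H$, the operator $D$ is positive and has a compact inverse. Define there
$$
Kf=Q\big[\phi\,w*(\phi f)\big],\quad M=D+2K,\quad E=(D^{1/2}MD^{1/2})^{1/2},\quad G=D^{1/2}E^{-1}D^{1/2}.
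$$
The eigenvalues of $E$ are the Bogoliubov frequencies. Put $\mathbf J=\mathbf r\times\nabla$, $u_i=x_i\phi$, and $v_i=-\partial_i\phi$. Appendix A shows that the many-body limits exist and equal
$$
\mathsf X^{\rm MB}_{ik}=\langle u_i,Gu_k\rangle,\quad
\mathsf P^{\rm MB}_{ik}=\langle v_i,G^{-1}v_k\rangle,\quad
\mathsf L^{\rm MB}_{ik}=\langle J_i\phi,G^{-1}J_k\phi\rangle. \tag{1}
$$
The mean-field tensors are obtained by replacing $G$ with $1$. We use the following facts, proved in Appendix B.

**Lemma 3.** *(a) $G$ has a bounded inverse, $1-G$ is compact, and $0<\langle f,Gf\rangle<\|f\|^2$ for $f\ne0$. Moreover, $G^{-1}\le1+w(0)D^{-1}$.*

*(b) For $f$ in the domain of $D^{1/2}$,*
$$
\langle Gf,MGf\rangle=\langle f,Df\rangle,\qquad
\langle f,G^{-1}f\rangle^2\le\langle f,D^{-1}f\rangle\langle f,Mf\rangle. \tag{2}
$$

*(c) Give the traps the topology of $(\Omega,U)$, with the supremum norm for $U$. Then $\phi$ depends continuously on the trap in $\mathcal D=\{f\in H^2:r^2f\in L^2\}$. The operators $D^{-1}$, $M^{-1}$, and $G$, extended by zero on $\phi$, are norm continuous.*

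Commuting $D$ with $x_i$, and differentiating $D\phi=0$, gives
$$
Du_i=v_i,\qquad Mv_i=\phi\,\partial_iV,\qquad\langle u_i,v_k\rangle=\tfrac12\delta_{ik}. \tag{3}
$$
These identities and the inequality in (2) are forms of familiar sum rules [14]. By (1), (3), and Lemma 3(a), every trap obeys
$$
0<\mathsf X^{\rm MB}<\mathsf X^{\rm MF},\qquad
\mathsf P^{\rm MF}<\mathsf P^{\rm MB}\le\mathsf P^{\rm MF}+\tfrac12w(0)\,\mathsf I. \tag{4}
$$
The first inequality confirms the tendency noted in [4, 6]. The last shows that the momentum anisotropy can be reversed only if the mean-field variances differ by less than $w(0)/2$. Hence some smallness condition in Theorem 1 is necessary.

### 2.2. All anisotropies near a harmonic trap

We prove Theorem 1. Rescaling preserves the assumptions on $w$, so let $\omega=1$. We will control three anisotropies at first order in $U$, and the others at second order.

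**Step 1: two exact identities.** Put $g_i=\phi\,\partial_iU$ and $\xi_i=D^{1/2}u_i$. Equations (1) and (3) give
$$
(E^2-1)\xi_i=D^{1/2}g_i,\quad\langle\xi_i,\xi_k\rangle=\tfrac12\delta_{ik},\quad
\mathsf X^{\rm MB}_{ik}=\langle\xi_i,E^{-1}\xi_k\rangle,\quad
\mathsf P^{\rm MB}_{ik}=\langle\xi_i,E\xi_k\rangle. \tag{5}
$$
For $n=1,2$, define
$$
B_n=D^{1/2}E^{-1}(E+1)^{-n}D^{1/2}=GD^{-1/2}\,E(E+1)^{-n}\,D^{-1/2}G.
$$
The middle factor on the right is a continuous function of $E^{-2}=D^{-1/2}M^{-1}D^{-1/2}$. Thus $B_n$ is norm continuous in $U$.

Let $\mathsf Z^-=\mathsf P^{\rm MB}-\mathsf X^{\rm MB}$ and $\mathsf Z^+=\mathsf P^{\rm MB}+\mathsf X^{\rm MB}-\mathsf I$. Insert into (5) the identities
$$
E-E^{-1}=(E^2-1)-\frac{(E^2-1)^2}{E(E+1)},\qquad
E+E^{-1}-2=\frac{(E^2-1)^2}{E(E+1)^2}.
$$
Since $\langle g_i,v_k\rangle=\frac12\int\rho\,\partial_i\partial_kU$, we obtain
$$
\mathsf Z^-_{ik}=\tfrac12\int\rho\,\partial_i\partial_kU-\langle g_i,B_1g_k\rangle, \tag{6}
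$$
$$
\mathsf Z^+_{ik}=\langle g_i,B_2g_k\rangle. \tag{7}
$$
Furthermore, for some $c>0$,
$$
c\|M^{-1}g\|^2\le\langle g,B_2g\rangle\le\|g\|^2. \tag{8}
$$
The upper bound follows from $B_2\le G\le1$. For the lower bound, use $(E+1)^{-2}\ge cE^{-2}$ and $\|E^{-3/2}D^{1/2}g\|^2=\langle M^{-1}g,G^{-1}M^{-1}g\rangle$.

In particular, $\mathsf Z^+\ge0$ and $\operatorname{tr}\mathsf Z^+\le\|\nabla U\|_\infty^2$. The anisotropy of $\mathsf Z^+$ is $\mathsf T_2+\mathsf T_4$, so the exponent in Theorem 1 cannot be improved.

**Step 2: expansion.** Let $\mathcal A(U)$ collect the anisotropies of $\mathsf X^{\rm MF},\mathsf P^{\rm MF},\mathsf Z^-$. Let $\mathcal B(U)$ collect those of $\mathsf Z^+$ and, for $d=3$, $\mathsf L^{\rm MF},\mathsf L^{\rm MB}$. It suffices to prescribe $(\mathcal A,\mathcal B)$.

For the rest of this subsection, $\phi$ and all operators refer to $U=0$. They are rotation invariant. The linearization of the mean-field equation and its normalization is invertible, because $M$ is invertible on $\mathcal H$. By the implicit function theorem and Lemma 3(c), the orbital $\phi_U\in\mathcal D$ is smooth in $U$ near zero, on any finite-dimensional space, with
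$$
\phi_U=\phi+f+O(\|U\|^2),\qquad f=-M^{-1}Q(U\phi).
$$
Now use (1), (6), (7), $\mathbf J\phi=0$, and the continuity of $G^{-1}$ and $B_n$. This gives
$$
\mathcal A(U)=\mathcal A_1(U)+\mathcal A_2(U)+o(\|U\|^2),\qquad
\mathcal B(U)=\mathcal B_2(U)+o(\|U\|^2), \tag{9}
$$
where the subscript is the degree of homogeneity. The components of $\mathcal B_2$ are the traceless parts of
$$
\langle\phi\,\partial_iU,B_2\phi\,\partial_kU\rangle,\qquad
\langle J_if,J_kf\rangle,\qquad
\langle J_if,G^{-1}J_kf\rangle. \tag{10}
$$

**Step 3: $\mathcal A_1$ is onto.** Let $q=\mathbf r\cdot\mathsf S\mathbf r$ with $\mathsf S$ symmetric and traceless. Primes denote derivatives of radial functions with respect to $s=r^2/2$, so that $q(\nabla)\phi=q\phi''$. The three components of $\mathcal A_1(U)$, contracted with $\mathsf S$, are
$$
-2\int U\phi\,M^{-1}(q\phi),\qquad
2\int U\phi\,M^{-1}(q\phi''),\qquad
\tfrac12\int Uq\rho''. \tag{11}
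$$
By rotation invariance they equal $\int Uq\kappa_j$, $j=1,2,3$, with radial functions $\kappa_j$ independent of $\mathsf S$. Thus $\mathcal A_1$ vanishes on functions with no component of angular degree two.

Appendix C proves that the $\kappa_j$ are linearly independent. We can therefore choose $\chi_k\in C_c^\infty(0,\infty)$ with $\int\chi_k\kappa_jr^{d+3}dr=\delta_{jk}$. Then $\mathcal A_1$ maps $\sum_k\chi_k(r)\,\mathbf r\cdot\mathsf S_k\mathbf r$ to a fixed nonzero multiple of $(\mathsf S_1,\mathsf S_2,\mathsf S_3)$. Hence $\mathcal A_1$ has a linear right inverse $U_1$.

**Step 4: $\mathcal B_2$ is locally onto within the kernel of $\mathcal A_1$.** We construct a continuous map $U_2$, defined near zero and with values in a finite-dimensional space, such that
$$
\mathcal A_1(U_2(b))=0,\qquad\mathcal B_2(U_2(b))=b. \tag{12}
$$
We do not require $U_2(0)=0$.

*Two dimensions.* Let $\partial_\pm=\partial_x\pm i\partial_y$ and $\psi=\chi(r)e^{5i\theta}$, with $0\ne\chi\in C_c^\infty(0,\infty)$. For $z\in\mathbb C$, take
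$$
U=\operatorname{Re}(\partial_-\psi+z\,\partial_+\psi).
$$
This function is even and has angular degrees $4$ and $6$. The only angular momenta common to $\partial_-U$ and $\partial_+U$ are $\pm5$. Hence, at second order,
$$
\mathsf Z^+_{xx}-\mathsf Z^+_{yy}+2i\mathsf Z^+_{xy}
=\langle\phi\,\partial_-U,B_2\phi\,\partial_+U\rangle
=\tfrac12\bar z\,\langle\phi\Delta\psi,B_2\phi\Delta\psi\rangle.
$$
The last inner product is positive by (8). Solving for $z$ gives (12).

*Three dimensions.* For a real spherical harmonic $Y$ of degree $\ell\in\{4,8,12\}$, let $\tau(Y)$ be the traceless part of $\langle J_iY,J_kY\rangle_{S^2}$. The harmonic $Y_\ell^*=\sum_iP_\ell(x_i/r)$, with $P_\ell$ the Legendre polynomial, is nonzero because $1+2P_\ell(0)>0$. It has cubic symmetry, so $\tau(Y_\ell^*)=0$.

The derivative of $\tau$ at $Y_\ell^*$ is onto. Indeed, a traceless symmetric $\mathsf S$ orthogonal to its range satisfies $\sum_{ik}\mathsf S_{ik}J_iJ_kY_\ell^*=0$. Such matrices form a subspace invariant under the cubic group. The traceless symmetric matrices split into two inequivalent irreducible representations of that group: the diagonal matrices and those with zero diagonal. A nonzero invariant subspace therefore contains $\mathbf n\mathbf n^T-\frac13\mathsf I$ for $\mathbf n=(0,0,1)$ or $(1,1,1)/\sqrt3$. For this matrix, $\sum\mathsf S_{ik}J_iJ_k$ has eigenvalues $\ell(\ell+1)/3-m^2$ with integer $m$. None vanishes, since $\ell(\ell+1)/3=\frac{20}3,24,52$. So the subspace is zero.

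Now take $U=\chi(r)Y$ with $0\ne\chi\in C_c^\infty(0,\infty)$. The function $f$ is a radial function times $Y$. The $z$ derivative of $\chi Y_{\ell m}$ has components of degrees $\ell+1$ and $\ell-1$. Their standard coefficients depend on $m$ through $\sqrt{(\ell+1)^2-m^2}$ and $\sqrt{\ell^2-m^2}$. Since $B_2$ is positive and rotation invariant,
$$
\langle\phi\,\partial_zU,B_2\phi\,\partial_zU\rangle
=\big[\beta_+(\ell+1)^2+\beta_-\ell^2\big]\|Y\|^2-(\beta_++\beta_-)\|J_zY\|^2, \tag{13}
$$
where $\beta_\pm\ge0$ depend only on $\ell$ and $\chi$. The $z$ axis is arbitrary, so (10) becomes
$$
\mathcal B_2(\chi Y)=\alpha\,(-\gamma,\,1,\,\eta)\,\tau(Y), \tag{14}
$$
with the $Y$-independent numbers
$$
\alpha=\frac{\|f\|^2}{\|Y\|^2}>0,\qquad
\gamma=\frac{\beta_++\beta_-}{\alpha},\qquad
\eta=\frac{\langle f,G^{-1}f\rangle}{\|f\|^2}\in(1,\|G^{-1}\|].
$$
Two choices of $\chi$ are useful.

First, $\eta$ can be arbitrarily close to $1$. As $\chi$ varies, the functions $f$ are dense in the infinite-dimensional space of radial multiples of $Y$, and $G^{-1}-1$ is compact.

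Second, $\gamma$ can be arbitrarily large. Replace $\chi$ by $\chi(r)\cos kr$ and let $k\to\infty$. Then $M(U\phi)=\frac12k^2U\phi+ke_k$, where $e_k$ is bounded in $L^2$ and tends weakly to zero. Compactness of $M^{-1}$ gives $\|f\|=o(k^{-1})$, so $\alpha=o(k^{-2})$. For $g=\phi\,\partial_zU$ we have $\|g\|\ge ck$ and $\|Mg\|\le Ck^3$. Therefore
$$
\|M^{-1}g\|\ge\|g\|^2/\|Mg\|\ge c'/k.
$$
By (8) and (13), $\beta_++\beta_-\ge c''k^{-2}$, and thus $\gamma\to\infty$.

Choose any nonzero $\chi_4$, then $\chi_8$ with $\eta_8<\eta_4$, and then $\chi_{12}$ with $\gamma_{12}$ large. The three vectors $(-\gamma_\ell,1,\eta_\ell)$ are linearly independent, because their determinant is $\pm\gamma_{12}(\eta_4-\eta_8)+O(1)$.

For $U=\sum_\ell\chi_\ell Y_\ell$ there are no cross terms in (10), since the degrees differ by more than two. By (14), the map $(Y_4,Y_8,Y_{12})\mapsto\mathcal B_2(U)$ vanishes at $(Y_4^*,Y_8^*,Y_{12}^*)$ and has a surjective derivative there. A local right inverse gives (12).

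**Step 5: conclusion.** We finish with a standard second-order open-mapping argument. Let $\mathcal U$ be spanned by the ranges of $U_1$ and $U_2$. For $(a,b)$ in a small closed ball of radius $r_0$, set
$$
U_\varepsilon(a,b)=\varepsilon U_2(b)+\varepsilon^2U_1\big(a-\mathcal A_2(U_2(b))\big).
$$
By (9) and (12), the continuous maps $(a,b)\mapsto\varepsilon^{-2}(\mathcal A,\mathcal B)(U_\varepsilon(a,b))$ converge uniformly to the identity as $\varepsilon\to0$. By Brouwer's fixed-point theorem, their images contain the ball of radius $r_0/2$ for all small $\varepsilon$. Every target of norm at most $\varepsilon^2r_0/2$ is thus attained with $\|U\|_{C^2}\le C\varepsilon$. This proves Theorem 1. ∎

### 2.3. All position variances

Necessity in Theorem 2 is part of (4). For sufficiency we design the density and read off the trap. The density consists of a small core, a wide halo, and distant satellites. The halo will contribute to both variances, and the satellites only to the mean-field one.

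**Construction.** Let $\mathsf C'$ range over a closed ball centred at $\mathsf C$ and contained in $\{0<\mathsf C'<\mathsf A\}$. We take two large parameters, letting first $n\to\infty$ and then $R\to\infty$. All estimates are uniform on this ball.

Let $\rho_h$ be the centred Gaussian density of mass $R^{-2}$ whose normalized covariance is $R^2\mathsf C'$. Let $\sigma_n\ge0$ be a smooth radial function of mass one, supported in $r\le1/n$, with covariance $c_0n^{-2}\mathsf I$. Let $\mathbf b_1,\ldots,\mathbf b_d$ be the columns of
$$
\big[\mathsf A-\mathsf C'-(1-R^{-2})c_0n^{-2}\mathsf I\big]^{1/2},
$$
and put
$$
\rho=\rho_h+(1-R^{-2}-dn^{-2})\sigma_n+\frac1{2n^2}\sum_{k,\pm}\sigma_n(\mathbf r\mp n\mathbf b_k).
$$
This density has mass one and second-moment tensor exactly $\mathsf A$. Define
$$
\phi=\sqrt\rho,\qquad V=\frac{\Delta\phi}{2\phi}-w*\rho.
$$
Outside a compact set $\phi$ is Gaussian. Hence $V$ is a trap, and it depends continuously on $\mathsf C'$. The positive function $\phi$ solves the mean-field equation with $\mu=0$, so $D\ge0$. For a normalized $\psi$, the mean-field energy exceeds that of $\phi$ by
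$$
\langle\psi,D\psi\rangle+\tfrac12\big\langle|\psi|^2-\rho,\,w*(|\psi|^2-\rho)\big\rangle\ge0.
$$
Thus $\phi$ is the minimizer, and $\mathsf X^{\rm MF}=\mathsf A$. For odd real $F$,
$$
\langle F\phi,DF\phi\rangle=\tfrac12\int|\nabla F|^2\rho,\qquad K(F\phi)=\phi\,w*(F\rho). \tag{15}
$$
Below, $4\delta_0>0$ is a uniform lower bound for the distances between the points $0,\pm\mathbf b_k$.

**Upper bound.** Fix a unit vector $\mathbf e$. Let $\chi$ be a radial cutoff, equal to one for $r\le\delta_0/2$ and zero for $r\ge\delta_0$. Set
$$
F=\sum_{k,\pm}\pm n(\mathbf e\cdot\mathbf b_k)\,\chi\big((\mathbf r\mp n\mathbf b_k)/n\big),\qquad f=F\phi,\qquad\lambda=\frac{2n^2}{w(0)}.
$$
As $n\to\infty$, the norm $\|f\|$ stays bounded, and
$$
\|(\mathbf e\cdot\mathbf r)\phi-f\|^2\to\mathbf e\cdot\mathsf C'\mathbf e,\qquad
\langle f,Df\rangle=O(e^{-cn^2}),\qquad
\|f-\lambda Kf\|\to0. \tag{16}
$$
The first statement holds because $|\mathbf e\cdot\mathbf r-F|\le1/n$ on the core and satellites, while $F$ is supported far out in the halo. The second holds because $\nabla F$ is bounded and meets only the Gaussian tail.

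For the third statement, note that up to a uniformly exponentially small error,
$$
\lambda\,w*(F\rho)=\sum_{k,\pm}\pm n(\mathbf e\cdot\mathbf b_k)\frac{(w*\sigma_n)(\mathbf r\mp n\mathbf b_k)}{w(0)}.
$$
On the satellites, which have mass $O(n^{-2})$, this equals $F+O(1)$. For $r\le\delta_0n$ it tends uniformly to zero, and $F=0$. On the remaining set both functions are $O(n)$, and the mass is exponentially small. This proves (16).

By the identity in (2), $\langle Gf,KGf\rangle\le\frac12\langle f,Df\rangle$. Consequently,
$$
\langle f,Gf\rangle\le\|f-\lambda Kf\|\,\|f\|+\lambda\langle f,Kf\rangle^{1/2}\langle Gf,KGf\rangle^{1/2}\to0.
$$
The triangle inequality for $\|G^{1/2}\cdot\|$, together with $G\le1$, now gives
$$
\limsup_{n\to\infty}\ \mathbf e\cdot\mathsf X^{\rm MB}\mathbf e\le\mathbf e\cdot\mathsf C'\mathbf e. \tag{17}
$$

**Lower bound.** Let $\mathbf e$ be a unit eigenvector of $\mathsf C'$, with eigenvalue $\kappa$. Choose a radial cutoff $\zeta$ with $r|\nabla\zeta|\le C$. It equals one for $2/n\le r\le\delta_0n$, and vanishes for $r\le1/n$ and $r\ge2\delta_0n$.

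Put $\tilde F=\zeta\,\mathbf e\cdot\mathbf r$ and $y=\tilde F\phi$. The function $\tilde F$ vanishes on the core and satellites, and it tends to $\mathbf e\cdot\mathbf r$ in $H^1(\rho_h)$. By (15),
$$
\langle y,(\mathbf e\cdot\mathbf r)\phi\rangle\to\kappa,\qquad
\langle y,Dy\rangle\to\tfrac12R^{-2},
$$
$$
\langle y,Ky\rangle\le\|w\|_1\|(\mathbf e\cdot\mathbf r)\rho_h\|_2^2=O(R^{-2-d}).
$$
Since $\tilde F\rho=\tilde F\rho_h$ and $\rho\ge\rho_h$, the variational formula for $D^{-1}$ yields
$$
\langle y,D^{-1}y\rangle\le\sup_H\Big[2\int H\tilde F\rho_h-\tfrac12\int|\nabla H|^2\rho_h\Big]\longrightarrow2R^2\kappa^2.
$$
Here we used that the Ornstein–Uhlenbeck operator of $\rho_h$ has a spectral gap, and that $\mathbf e\cdot\mathbf r$ is its eigenfunction with eigenvalue $(2R^2\kappa)^{-1}$. The Cauchy–Schwarz inequality and (2) give
$$
\liminf_{n\to\infty}\ \mathbf e\cdot\mathsf X^{\rm MB}\mathbf e
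\ge\liminf_{n\to\infty}\frac{\langle y,(\mathbf e\cdot\mathbf r)\phi\rangle^2}{\sqrt{\langle y,D^{-1}y\rangle\langle y,My\rangle}}
\ge\kappa\big(1-O(R^{-d})\big). \tag{18}
$$

By (17), $\mathsf C'-\mathsf X^{\rm MB}$ is asymptotically nonnegative. By (18), its trace is asymptotically at most $O(R^{-d})$. We can therefore fix $R$ and $n$ so that its norm is everywhere smaller than the radius of the ball. The map $\mathsf C'\mapsto\mathsf C+\mathsf C'-\mathsf X^{\rm MB}$ is continuous by Lemma 3(c), and it sends the ball into itself. At a fixed point, $\mathsf X^{\rm MB}=\mathsf C$. This proves Theorem 2. ∎

## 3. Summary and outlook

At the infinite-particle limit, the mean-field anisotropies of a fully condensed ground state place no restriction on the orderings or principal axes of its many-body anisotropies. Position, momentum, and angular momentum can be controlled simultaneously, in convex traps arbitrarily close to the isotropic harmonic one. For position, the only restriction on the magnitudes is $0<\mathsf X^{\rm MB}<\mathsf X^{\rm MF}$.

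These results concern interactions of fixed range, the scaling used in [6, 8]. We have not treated the dilute scaling of [1, 2], or estimated how large $N$ must be for a given trap. The exact range of the momentum and angular-momentum tensors also remains open. By (4), the range for the momentum must depend on the interaction, unlike that for the position.

## Appendix A. Proof of the variance formula

For bounded observables the limiting variance is known [12]. We supply the estimate needed for the present unbounded ones.

Let $\Phi_N$ be the image of $\Psi_N$ under the excitation map of [9], in the Fock space over $\mathcal H$, and let $\mathcal N$ be the number operator. We use the following published result [10, Theorem 3]; see also [15] for the moment bound. Suppose that the trap is locally bounded, bounded below, and confining, and that the interaction is even, bounded, and of positive type. Then, with suitable phases,
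$$
\Phi_N\to\Phi\ \text{in norm},\qquad\sup_N\|\mathcal N\Phi_N\|<\infty. \tag{A1}
$$
Here $\Phi$ is the ground state of the Bogoliubov Hamiltonian. In field quadratures this Hamiltonian is $\frac12\hat p\cdot D\hat p+\frac12\hat q\cdot M\hat q$, up to a constant. Substituting $\hat q=D^{1/2}\tilde q$ and $\hat p=D^{-1/2}\tilde p$ shows that the covariances of $\hat q$ and $\hat p$ are $G/2$ and $G^{-1}/2$.

If $\hat o$ is symmetric and $\langle\phi,\hat o\phi\rangle=0$, the excitation map sends $N^{-1/2}\hat O$ to
$$
a^*(\hat o\phi)\sqrt{1-\mathcal N/N}+\sqrt{1-\mathcal N/N}\,a(\hat o\phi)+N^{-1/2}d\Gamma(Q\hat oQ). \tag{A2}
$$
We show that the last term is negligible on $\Phi_N$.

Write $w(\mathbf r)=\int e^{i\mathbf k\cdot\mathbf r}d\nu(\mathbf k)$, where $\nu\ge0$ has mass $w(0)$. Put $b_{\mathbf k}=e^{i\mathbf k\cdot\mathbf r}-\int e^{i\mathbf k\cdot\mathbf r}\rho$. With $e_{\rm MF}$ the mean-field energy,
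$$
\hat H_N-Ne_{\rm MF}=\sum_jD_j+W_+-W_-,
$$
$$
W_+=\frac1{2(N-1)}\int\Big|\sum_jb_{\mathbf k}(\mathbf r_j)\Big|^2d\nu,\qquad
W_-=\frac1{2(N-1)}\sum_j\int|b_{\mathbf k}(\mathbf r_j)|^2d\nu.
$$
We have $W_+\ge0$ and $0\le W_-\le4w(0)$. Hence the ground-state energy lies within $4w(0)$ of $Ne_{\rm MF}$.

For $\hat o=\operatorname{Re}b_{\mathbf k}$ or $\operatorname{Im}b_{\mathbf k}$, the operator (A2) changes $\mathcal N$ by at most one. On each sector it is bounded by $C(\mathcal N+1)^{1/2}$, uniformly in $\mathbf k$. Thus $\|W_+\Psi_N\|\le C\|(\mathcal N+1)\Phi_N\|\le C'$. The Schrödinger equation now gives $\|d\Gamma(D)\Phi_N\|\le C$.

For position, momentum, and angular momentum, $\tilde o=Q\hat oQ$ satisfies $\|\tilde of\|\le C\|Df\|$. It follows that $\pm\tilde o\le CD$, and so $\tilde o\otimes\tilde o\le C^2D\otimes D$. Summing the one-particle and two-particle terms gives $d\Gamma(\tilde o)^2\le C^2d\Gamma(D)^2$. The last term of (A2), applied to $\Phi_N$, is therefore $O(N^{-1/2})$.

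By (A1), the other two terms converge in norm to $[a^*(\hat o\phi)+a(\hat o\phi)]\Phi$. The function $\hat o\phi$ is real for position and purely imaginary for momentum and angular momentum. The covariances above give (1). ∎

## Appendix B. Proof of Lemma 3

The operator $K$ is positive and has trace at most $w(0)$. It is also injective. Indeed, $\langle f,Kf\rangle=0$ forces the entire function $\widehat{\phi f}$ to vanish on the nonempty open set where $\hat w>0$.

From $E^{-1}=\frac2\pi\int_0^\infty(E^2+t^2)^{-1}dt$ we get, as quadratic forms,
$$
G=\frac2\pi\int_0^\infty(M+t^2D^{-1})^{-1}dt.
$$
Subtracting this from the same formula with $K=0$ gives
$$
1-G=\frac2\pi\int_0^\infty(M+t^2D^{-1})^{-1}\,2K\,(D+t^2D^{-1})^{-1}dt. \tag{B1}
$$
The integrand is compact, nonnegative, and injective. Its norm is at most $2w(0)\min\{\|D^{-1}\|^2,(2t)^{-2}\}$. So $1-G$ is compact and strictly positive. Using $M\le D+2w(0)$ in the first integral gives $G\ge(1+2w(0)D^{-1})^{-1/2}$. Hence $G^{-1}\le1+w(0)D^{-1}$, which proves (a).

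For (b), we have $\langle Gf,MGf\rangle=\|EE^{-1}D^{1/2}f\|^2=\langle f,Df\rangle$. Also,
$$
\langle f,G^{-1}f\rangle=\langle D^{-1/2}f,ED^{-1/2}f\rangle\le\|D^{-1/2}f\|\,\|ED^{-1/2}f\|,
$$
and $\|ED^{-1/2}f\|^2=\langle f,Mf\rangle$.

For (c), take a convergent sequence of traps. Their orbitals form a minimizing sequence for the limiting functional. They converge in $L^2$ by compactness and uniqueness. Then $w*\rho$ converges uniformly, $K$ converges in norm, and $\mu$ converges. Therefore $D$ converges in norm as a map $\mathcal D\to L^2$. The equation $D\phi=0$ gives convergence of the orbitals in $\mathcal D$.

Adding $|\phi\rangle\langle\phi|$ to $D$ and $M$ makes them invertible on the fixed space $L^2$, and their inverses converge in norm. Dominated convergence in (B1) gives the claim for $G$. ∎

## Appendix C. Independence of the three linear responses

We work in the trap $V=s=r^2/2$ and compare the three functions in (11) at large $s$. Put
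$$
p=-\phi'/\phi,\qquad a=\tfrac12(\mu-d/2).
$$
We have $a>0$, since $\mu\ge d/2+\langle\rho,w*\rho\rangle>d/2$. The mean-field equation becomes
$$
p^2-p'=1+\frac{dp/2-\mu+w*\rho}{s}, \tag{C1}
$$
where $w*\rho$ and its derivatives decay faster than any power.

The linear equation for $\phi(s)$ has limiting characteristic roots $\pm1$. By Perron's theorem [16], the logarithmic derivative of a nonzero solution tends to one of these roots. Square integrability selects $p\to1$.

Let $p_n$ be the formal solution of (C1) in powers of $1/s$, truncated at order $n$. The bounded difference $\epsilon=p-p_n$ obeys
$$
\epsilon'=\big(p+p_n-\tfrac d{2s}\big)\epsilon+O(s^{-n-1}).
$$
The coefficient tends to $2$, so integration from infinity gives $\epsilon=O(s^{-n-1})$. By (C1), the expansion can be differentiated term by term. Explicitly,
$$
p=1-\frac as-\frac{a(a+d/2-1)}{2s^2}+O(s^{-3}),\qquad
\frac{\phi''}\phi=1-\frac{2a}s-\frac{da}{2s^2}+O(s^{-3}),
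$$
$$
h:=\frac{\rho''}\rho=4p^2-2p'=4-\frac{8a}s+\frac{2a(1-d)}{s^2}+O(s^{-3}).
$$

A linear relation between the $\kappa_j$ has the form
$$
M^{-1}(c_1q\phi+c_2q\phi'')+c_3\,qh\phi=0.
$$
The expansions show that $qh\phi\in\mathcal D$, so we may apply $M$. We have $K(qh\phi)=q\phi\,(w*\rho)''$ and $D(qh\phi)=q\phi\,\Theta$, where
$$
\Theta=-sh''-\tfrac{d+4}2h'+2p\,(sh)'=8-\frac{8a}s-\frac{4a^2+2da}{s^2}+O(s^{-3}).
$$
Thus $c_1+c_2\phi''/\phi+c_3\Theta$ decays faster than any power of $s$. Its coefficients of $1,s^{-1},s^{-2}$ give a homogeneous system for $c_1,c_2,c_3$ with determinant
$$
\det\begin{pmatrix}1&1&8\\0&-2a&-8a\\0&-da/2&-4a^2-2da\end{pmatrix}=8a^3\ne0.
$$
Hence $c_1=c_2=c_3=0$. ∎
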